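\documentclass[aps,prb,groupedaddress,twocolumn,10pt]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\E}{{\sf E}}

\title{To bind or not to bind: a phase transition of the damped SYK soft mode}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
When the Sachdev-Ye-Kitaev (SYK) model is perturbed by an interaction of lower order, its Schwarzian action acquires a non-local term of dimension $h$ that acts as friction. For every $1/2<h<1$ the resulting path integral is proved to have a zero-temperature phase transition. At weak coupling $g$ a shallow Morse potential does not bind the soft mode, and the Green function decays with an exponent strictly larger than the conformal one. At strong coupling an arbitrarily shallow potential binds. The mean-square fluctuation of the soft mode is then $O(g^{-1/(3-2h)})$, uniformly in the depth of the potential, and the conformal power law holds at all times.
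\end{abstract}

\maketitle

\noindent
The SYK model of $N\gg1$ randomly interacting fermions \cite{syk} owes much of its appeal to the fact that its low-energy physics is carried by one soft mode, the time reparametrization $f(\tau)$. In terms of $\phi=\ln f'$ the Schwarzian action of this mode reduces to Liouville quantum mechanics. Its fluctuations turn the conformal decay $\tau^{-2\Delta}$ of the Green function into the universal $\tau^{-3/2}$ \cite{bak}, and its path integral now has a rigorous construction \cite{blw}.

Much less is known about deformations of this theory. Khveshchenko \cite{dvk} singled out two of them: a Morse potential for $\phi$, which has discrete levels if it is deep enough, and a non-local term which makes the dynamics dissipative. The combined 'damped Morse' model was treated there with Ohmic friction and in the quadratic approximation, which presupposes that $\phi$ is already tightly bound. Non-local $SL(2,R)$-invariant actions also arise in nearly-$AdS_2$ gravity and in coupled SYK models \cite{nonlocal}.

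Whether such a term can by itself stop $\phi$ from wandering has mostly been debated for the $SYK_4+SYK_2$ model. Perturbation theory \cite{ltf}, a renormalization group analysis \cite{abk}, and the adiabatic polaron solution of Lunkin, Kitaev and Feigel'man \cite{lkf} all point to a zero-temperature transition. None of them is a proof, and the conclusion has been questioned \cite{dvk2}. Related pinning problems for Euclidean polarons go back to Spohn \cite{spohn}, and there are recent rigorous results on enhanced binding and confinement \cite{bss}. Those concern pair potentials that depend on $\phi(s)-\phi(t)$, whereas the SYK kernel depends on the whole path between $s$ and $t$.

This note proves that the transition exists throughout the sub-Ohmic range, with the non-linear interaction kept intact. In the spirit of Ref.\cite{spohn}, the Morse potential serves as the symmetry-breaking field that tells the two phases apart.

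Time is measured in units of the Schwarzian coupling $M$, so that the zero-temperature action $\frac12\int\dot\phi^2$ makes $\phi$ a standard Brownian motion. Its expectation is denoted by $\E$, with $\phi(0)=0$ unless stated otherwise. The reparametrized Green function is $O^{2\Delta}$, where
\be
O(s,t)={\sqrt{y(s)y(t)}\over|f(s)-f(t)|},\qquad y=f'=e^{\phi}. \tag{1}
\ee
Perturbing $SYK_q$ by $SYK_{q'}$ adds $-g\int\!\!\int O^{2h}$ to the action, with $h=q'/q$ and $g\ge0$. Throughout, $1/2<h<1$ (for example, $SYK_6+SYK_4$) and $\sigma=2h-1\in(0,1)$.

Introduce the conformal time $x=f(\tau)$ and the field $u=y^{h-1}$, set to zero outside the range of $f$. Then $O^{2h}ds\,dt=u(x)u(x')|x-x'|^{-2h}dx\,dx'$. The model is defined by removing the local short-distance divergence, that is, by replacing $-\int\!\!\int O^{2h}$ with its Hadamard finite part
\be
W={1\over2}\int_{\mathbb R^2}dx\,dx'\,{(u(x)-u(x'))^2\over|x-x'|^{2h}}. \tag{2}
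\ee
For small $\phi$ this is a Caldeira-Leggett term with the kernel $|\omega|^\sigma$. The partition function of the damped Morse model is
\be
Z_\lambda(\beta)=\E\,e^{-gW-\int_0^\beta Vd\tau},\qquad V={\lambda^2\over2}(y^2-2y), \tag{3}
\ee
and $\langle\dots\rangle$ is the corresponding average. The quantities of interest are the binding energy and the zero-temperature Green function,
\begin{align}
E_b&=\lim_{\beta\to\infty}{1\over\beta}\ln{Z_\lambda(\beta)\over Z_0(\beta)},\nonumber\\
{\cal G}(\tau)&=\lim_{\beta\to\infty}{1\over\beta}\int_0^{\beta-\tau}\!ds\,\langle O^{2\Delta}(s,s+\tau)\rangle. \tag{4}
\end{align}
Here $0<\Delta<1/2$, which includes the fermion dimension $1/q$. All bounds below hold for the upper and lower limits alike. Without friction, $E_b=\frac12(\lambda-\frac12)^2$ for $\lambda>1/2$, and $E_b=0$ otherwise.

The main result is that there are positive numbers $g_0$, $g_1$ and $\lambda_0$, depending only on $h$, with the following properties.

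(i) If $g\le g_0$ and $0\le\lambda\le\lambda_0$, then for some $a=a(h,\Delta)>0$ and all $\tau\ge1$
\be
E_b=0,\qquad {\cal G}(\tau)\le C\tau^{-2\Delta-a}. \tag{5}
\ee

(ii) If $g\ge g_1$, then with $\varepsilon=Cg^{-1/(3-2h)}<1$, for {\it every} $\lambda>0$ and every $\tau>0$,
\be
1-\varepsilon\le{2E_b\over\lambda^2}\le1, \tag{6}
\ee
\be
|\tau^{2\Delta}{\cal G}(\tau)-1|\le C(\varepsilon^{1/2}+\varepsilon^{1-2\Delta}). \tag{7}
\ee
Moreover, the time average of $\langle(f'-1)^2\rangle$ is at most $\varepsilon$ in the limit $\beta\to\infty$.

Thus the order parameter $\lim_{\lambda\to0}2E_b/\lambda^2$ vanishes on an interval of couplings and tends to one as $g\to\infty$, so it cannot be analytic in $g$. Here and below $c$ and $C$ are positive constants that may change from line to line. Unless indicated otherwise, they depend only on $h$ and $\Delta$.

Both parts of the proof use a few properties of $W$, which Eq.(2) defines for any piece $\omega$ of a path. It is non-negative. It is also invariant under time reversal and under shifts of $\phi$, which dilate $x$ and $y$ together. If $\omega$ is cut into pieces $\omega_i$, expanding the square gives
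\be
W(\omega)=\sum_iW(\omega_i)-{\cal C},\quad
{\cal C}=\sum_{i\ne j}\int_{\omega_i}\!\int_{\omega_j}O^{2h}\ge0. \tag{8}
\ee
For a piece with image $[x_-,x_+]$, the part of (2) in which one point lies outside the image is
\be
B(\omega)={1\over\sigma}\int dx\,u^2\left[(x-x_-)^{-\sigma}+(x_+-x)^{-\sigma}\right], \tag{9}
\ee
where $u^2dx=y^\sigma d\tau$. The remainder $W-B$ can only grow when the piece is extended.

Brownian paths are H\"older continuous with an exponent between $\sigma/2$ and $1/2$, so $W$ is finite and is bounded in terms of the duration and the H\"older norm. In particular, any two levels in a bounded range can be joined at a bounded cost by a 'connector'. This is a Brownian bridge of duration between 1 and 2 whose deviation from the linear ramp is at most 1 and has bounded H\"older norm.

By (8), $Z_0(T+T')\ge Z_0(T)Z_0(T')$. Fekete's lemma then shows that $E_0=-\lim T^{-1}\ln Z_0(T)$ exists, that $0\le E_0<\infty$, and that $Z_0(T)\le e^{-E_0T}$. The last bound extends to any finite, possibly randomized, stopping time $S$:
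\be
\E\,e^{E_0S-gW([0,S])}\le1. \tag{10}
\ee
Indeed, suppose that (10) fails. Then for some $\zeta<E_0$ the weight $\E\,e^{\zeta S-gW}$ exceeds one, even after restriction to bounded $S$. Join $n$ independent such pieces and continue to the next integer time. By (8), this bounds the convergent sum $\sum_kZ_0(k)e^{\zeta k}$ from below by a quantity that grows exponentially with $n$, a contradiction.

Nor is any energy lost by confining the path. For $\zeta>E_0$, choose $T_0$ and $H$ so that the paths of duration $T_0$ on which $\phi$ varies by at most $H$ have weight $\E\,e^{\zeta T_0-gW}>2$. By time reversal, those that end above and those that end below their starting point have weight at least one each. Join such blocks, always choosing the kind that heads towards a given level. The resulting paths stay in a strip of width $4H$ and have total weight at least one after any number of steps. Placing the strip in the region $y<2$, where $V<0$, gives $E_b\ge0$. The bound $E_b\le\lambda^2/2$ follows from $V\ge-\lambda^2/2$.

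Turning to weak coupling, consider a path of duration $T$ and conformal length $X=\int y\,d\tau$. The shift-invariant quantity $m=(X^{-\sigma}\int y^\sigma d\tau)^{1/(1-\sigma)}$ obeys $m\le T$ and measures the time that the path spends near its top level. The key estimate is that, for $g\le g_0$ and $T\ge1$,
\be
\E\,e^{-gW+c_0m}\le CT\,e^{-E_0T} \tag{11}
\ee
with some $c_0>0$. It is proved by cutting the path at random times at a well-chosen level.

Let $n_j$ be the time spent in the window $2^j\le y<2^{j+1}$, and let $j_*$ maximize $n_j2^{j\sigma/2}$. Rescale $y$ so that $j_*=0$, and write ${\cal N}=n_0$. Then $n_j\le{\cal N}2^{-j\sigma/2}$ for all $j$. If $t_\uparrow$ is the time spent at $y\ge2$, summing geometric series gives
\be
t_\uparrow\le C{\cal N},\quad \int_{y<2}y^\sigma d\tau\le C{\cal N},\quad \sum_{j\ge1}n_j^{1-\sigma}\le C{\cal N}^{1-\sigma}. \tag{12}
\ee
Splitting the integral at $y=r=X/{\cal N}\ge1$ also gives $\int y^\sigma d\tau\le C{\cal N}r^\sigma+Xr^{\sigma-1}$, whence $m\le C{\cal N}$.

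Now place Poisson cuts at unit rate during the time spent in the window $1\le y<2$. Their number $\nu$ has mean ${\cal N}$, and their intensity per unit $x$ is at most one. Let $d(x)$ be the distance from $x$ to the nearest cut. The inequality $2uu'\le u^2+u'^2$ gives
\be
{\cal C}\le{2\over\sigma}\int dx\,u^2d(x)^{-\sigma}. \tag{13}
\ee
The probability that $d(x)\le r$ is at most $2r$, so the mean of $d^{-\sigma}$ is bounded. By (12), the region $y<2$ thus contributes at most $C{\cal N}$ to the mean of (13).

A window $j\ge1$ occupies a set of $x$-measure at most $2^{j+1}n_j$, on which $u^2\le2^{-j(1-\sigma)}$. Since the set $\{d\le r\}$ has measure at most $2\nu r$, this window contributes at most $C\nu^\sigma n_j^{1-\sigma}$. Summing over $j$ with (12) and averaging over $\nu$ shows that the mean of ${\cal C}$ is at most $C{\cal N}$. For any $\gamma,\eta>0$, Jensen's inequality then gives
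\be
e^{-gW+(\gamma-Cg-C\eta){\cal N}}\le\E_{\rm cuts}\,e^{\gamma\nu-\eta t_\uparrow-g\sum_iW(\omega_i)}. \tag{14}
\ee

The right-hand side can be averaged over all paths with the strong Markov property. A piece between two successive cuts starts in the window and ends at a stopping time $S$. With probability at least $c$ it reaches $y=4$, after which it stays above $y=2$ for a time $1/\eta$ with probability at least $c\sqrt\eta$. Hence $\E(1-e^{-\eta t_\uparrow})\ge4\gamma$ with $\gamma=c\sqrt\eta$, for $\eta\le1$.

Fix $\eta$ so small that $C\eta\le\gamma/3$ in (14). Then fix $g_0$ so small that $Cg\le\gamma/3$ and $\E(1-e^{-gW([0,S])})\le2\gamma$ for $g\le g_0$. This can be done uniformly in the starting point, because $S$ is uniformly tight and $W$ is almost surely bounded on bounded time intervals. Using (10) and $E_0\ge0$, one finds
\be
e^\gamma\,\E\,e^{E_0S-gW-\eta t_\uparrow}\le e^\gamma(1-2\gamma)\le e^{-\gamma}. \tag{15}
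\ee

The first and last pieces each have weight $\E\,e^{E_0S-gW}\le1$, so the sum over $\nu$ is a convergent geometric series. Therefore the paths with a given $j_*$ contribute at most $C$ to $\E\,e^{E_0T-gW+\gamma{\cal N}/3}$. The values $|j_*|\le CT$ produce the factor $T$ in (11). For $C$ large enough the other values have Wiener probability below $Ce^{-(E_0+\gamma)T}$, so they contribute a bounded amount. Since $m\le C{\cal N}$, this proves (11).

To apply it, note that $\int Vd\tau<0$ requires $\int y^2d\tau<2X$. H\"older's inequality $X^{2-\sigma}\le(\int y^\sigma)(\int y^2)^{1-\sigma}$ then gives $X\le2m$. So every path obeys
\be
-\int Vd\tau\le2\lambda^2m. \tag{16}
\ee
With $\lambda_0^2=c_0/4$, Eqs.(11) and (16) give $E_b=0$ for $\lambda\le\lambda_0$. By the Schwarz inequality, they also show that an event whose probability is exponentially small in $\beta$ at $\lambda=0$ remains exponentially unlikely for $\lambda\le\lambda_0$.

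At strong coupling it pays to use $x$ as the clock, as was done in the adiabatic treatment of Ref.\cite{lkf}. This is Lamperti's time change, which relates the Schwarzian to conformal quantum mechanics \cite{lamperti}. By It\^o's formula $v=\sqrt y$ obeys $dv=\frac12db+dx/(8v)$, where $b$ is a standard Brownian motion in $x$. By Girsanov's theorem its law has density $(v_{\rm end}/v_{\rm start})^{1/2}e^{T/32}$ relative to that of $b/2$, where $T=\int dx/y$ is the elapsed physical time. In these variables (2) is a ferromagnetic coupling with a {\it fixed} kernel.

Fix $\zeta>E_0$ and consider loops on an $x$-circle of length $X$, confined to $1\le y\le R$, with total weight
\be
\Xi=\oint Dv\,e^{-2\int v'^2dx+(\zeta+{1\over32})T-gW_X+\theta\int u\,dx}. \tag{17}
\ee
The kinetic term stands for the Brownian bridge measure, integrated over the common endpoint. The functional $W_X$ is (2) with $u$ extended periodically and $x$ restricted to one period. Opening the loop and using $(u-u')^2\le u^2+u'^2$ for pairs in different periods, one finds
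\be
W-B\le W_X\le W,\qquad B=O(X^{1-\sigma}). \tag{18}
\ee
In this part $O$ and $o$ refer to $X\to\infty$ with $g,\lambda,\zeta,R$ fixed.

Choose $R$ so large that the confining strip constructed above fits well inside $1<y<R$. Follow the confined blocks until the remaining conformal length drops below $2RT_0$, and close the loop with a bridge. By (8) and (18), $\Xi$ is bounded away from zero uniformly in large $X$ and in $\theta\ge0$.

The field $\theta$ only serves to make the spatial average $\bar u\in(0,1]$ non-random. Since $\partial_\theta\langle\bar u\rangle=X\,{\rm Var}\,\bar u$, there is a $\theta\in[0,X^{-1/2}]$ with ${\rm Var}\,\bar u\le X^{-1/2}$. This choice changes all weights by a factor $e^{o(X)}$. Now dilate $x$ and $y$ so that $\langle\bar u\rangle=1$, keeping the notation $X$ for the new length. Afterwards $1/R\le y\le R$, and $\bar u\to1$ in probability.

The one substantial external input is Gaussian domination \cite{fils}. Consider a ring with an even number of sites, an arbitrary common single-site measure, and a Hamiltonian $\sum_{\alpha ij}J^\alpha_{ij}(F_\alpha(v_i)-F_\alpha(v_j))^2$. Suppose that each $J^\alpha\ge0$ is either a nearest-neighbor coupling or a positive mixture of periodized exponentials. Then the partition function cannot increase when the $F_\alpha(v_i)$ are shifted by arbitrary site-dependent numbers.

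The lattice version of (17) has this form, with $F_1=v$ and $F_2=u$. Indeed, $|x|^{-2h}\propto\int_0^\infty dp\,p^{\sigma}e^{-p|x|}$, and all the remaining terms are single-site. The inequality passes to the continuum by dominated convergence, since the weight is bounded and the lattice sums for $W_X$ converge on H\"older paths. The Fourier symbol of $W_X$ is a constant times $|k|^\sigma$. Expanding the shifted squares therefore gives, for fixed compactly supported test functions $\kappa$ of bounded variation,
\be
\ln\langle e^{\int\kappa\,dv}\rangle\le{1\over8}\int\kappa^2dx, \tag{19}
\ee
\be
\ln\langle e^{\int\kappa(u-\bar u)dx}\rangle\le{C\over g}\int\!\!\int{\kappa(x)\kappa(x')\over|x-x'|^{1-\sigma}}dx\,dx'+o(1). \tag{20}
\ee
Crucially, these constants do not depend on $\zeta$ or $R$.

Eq.(19) controls short distances and Eq.(20) controls long ones. They cross over at $\xi=g^{-1/(2-\sigma)}=g^{-1/(3-2h)}$. For $t>0$ put $r=\xi\max(1,t)$. By (19) and the standard chaining bound for sub-Gaussian increments, $v$ strays from $v(0)$ by more than $t/2$ on $[0,r]$ with probability at most $Ce^{-ct^2/r}$. If it does not, and $|v(0)-1|\ge t$, then the average of $u=v^{\sigma-1}$ over $[0,r]$ differs from 1 by at least $c\min(1,t)$. By (20) that average, minus $\bar u$, is sub-Gaussian with variance $Cr^{\sigma-1}/g$. Together these give
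\be
P(|v(0)-1|\ge t)\le Ce^{-c\min(t^2,\,t^{1-\sigma})/\xi}+o(1). \tag{21}
\ee

Deep dives towards $v=0$ need a separate estimate, because they could dominate the physical time $\int dx/v^2$. Put $z=x/\xi$ and integrate the pointwise inequality $(z/y)^{1-h}+(y/z)^{1/2}\ge1$ against $dz/z$ over $w^2<z<1$. Whenever $v(0)\le w$ and $\bar u\le2$, the result is
\be
\int_{w^2}^1dz\left[{u-\bar u\over z^h}+{v-v(0)\over z^{3/2}}\right]\ge2\ln{1\over w}-C. \tag{22}
\ee

For $w\le1/2$ both terms on the left are sub-Gaussian with variance at most $C\xi\ln(1/w)$. For the first term this follows from (20), since $\xi^{\sigma-1}/g=\xi$ and $\int_0^1dz\,z^{-h}(1-z)^{\sigma-1}<\infty$. The second term equals $\int_0^\xi\kappa\,dv$ with $0\le\kappa\le2\max(z,w^2)^{-1/2}$, so (19) applies. Hence, for $w$ below a constant $w_0$,
\be
P(v(0)\le w)\le2w^{c/\xi}+o(1). \tag{23}
\ee
Since $v$ and $1/v$ are bounded at fixed $R$, the tails (21) and (23) can be integrated. For $g\ge g_1$ they give
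\be
\langle(v-1/v)^2\rangle\le C\xi+o(1). \tag{24}
\ee

Choose $\varepsilon=C\xi<1$ so that (24) is below $\varepsilon/6$ for large $X$. With probability at least $1/2$, a loop then has $\int(v-1/v)^2dx\le\varepsilon X/3$. For such a loop $\int y\,dx\le3X$, and so $T\ge X/3$ by the Schwarz inequality. Since $(y-1)^2d\tau=(v-1/v)^2dx$, it follows that
\be
\int Vd\tau\le-{\lambda^2\over2}(1-\varepsilon)T. \tag{25}
\ee

These loops provide trial paths for (3). Delete the last unit of conformal length from each one. What remains has a bounded density with respect to an open path that starts at a uniformly distributed level in the strip and ends at a stopping time. Take any $\zeta_1>\zeta-\frac12\lambda^2(1-\varepsilon)$. By (18), (25) and the lower bound on $\Xi$, the weight $e^{\zeta_1T-gW-\int V}$ of these open paths grows exponentially with $X$.

Restricting the duration to a suitable unit interval costs only a factor $O(X)$. Appending a connector, which fixes the duration and restores the uniform distribution of the level, costs a bounded factor. For one sufficiently large $X$ the resulting block thus has weight above one. Repeating it and using (8) gives $\liminf\beta^{-1}\ln Z_\lambda\ge-\zeta_1$. Letting $\zeta$ and $\zeta_1$ decrease to their limits proves (6).

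Furthermore, Jensen's inequality gives $\langle\int Vd\tau\rangle\le\ln(Z_0/Z_\lambda)$. Since $V=\frac12\lambda^2[(y-1)^2-1]$, Eq.(6) implies the stated bound on $\langle(f'-1)^2\rangle$.

As for the correlations, they obey a bound that holds path by path. For $0<s<\tau$ put $F_1=f(\tau)-f(s)$ and $F_2=f(s+\tau)-f(\tau)$, so that $O(s,s+\tau)=\sqrt{-F_1'F_2'}/(F_1+F_2)$. The decreasing function $F_1$ crosses the increasing function $F_2$ at some value $F_*$. On the set $F_1\ge QF_*$, with $Q\ge1$, the Schwarz inequality gives
\be
\int O\,ds\le\left(\int{-F_1'\over F_1^2}\right)^{1/2}\left(\int F_2'\right)^{1/2}\le Q^{-1/2}. \tag{26}
\ee
The same holds on the set $F_2\ge QF_*$. Taking $Q=1$ shows that the time average of $\tau O(s,s+\tau)$ never exceeds 2. By H\"older's inequality, any set of paths and times $s$ of relative weight $p$ then contributes at most $2p^{1-2\Delta}$ to $\tau^{2\Delta}{\cal G}$.

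Now $\tau O=\sqrt{y(s)y(s+\tau)}/\bar y$, where $\bar y$ is the mean of $y$ over $[s,s+\tau]$. In case (ii) each of these three quantities has mean-square deviation from 1 at most $\varepsilon$. Where all three lie in $[1/2,3/2]$, the average of $|(\tau O)^{2\Delta}-1|$ is at most $C\varepsilon^{1/2}$. The complement has weight at most $12\varepsilon$. This proves (7).

The bound on ${\cal G}$ in case (i) takes more work, because (11) controls only the top of a path, while a nearly uniform stretch could hide at any depth. Let $\tau$ be large, put $\delta=\tau^{-\alpha}$ with a small $\alpha>0$, and write $A\lesssim A'$ for $A\le\delta^{-C}A'$. Divide the $s$ axis into cells of length $\tau$. Call a cell rigid if $\tau O(s,s+\tau)\ge\delta$ on a fraction at least $\delta$ of it.

The non-rigid cells contribute at most $\delta^{2\Delta}+2\delta^{1-2\Delta}$ to $\tau^{2\Delta}{\cal G}$, and a fraction $\delta$ of rigid cells contributes at most $2\delta$. It therefore suffices to show that a larger fraction of rigid cells is exponentially unlikely in $\beta$. By the remark after (16), one may set $\lambda=0$.

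Consider a rigid cell, say $[0,\tau]$, and take $Q=16/\delta^4$. The times with $F_1,F_2\le QF_*$ form an interval $[s_1,s_2]$. By (26), the times outside it with $\tau O\ge\delta$ have measure at most $\delta\tau/2$. Inside it, $\tau O\ge\delta$ forces $y\ge\delta F_*/\tau$ at $s$ or at $s+\tau$. The piece $J_0=[s_1,s_2+\tau]$ has conformal length $X_0\le2QF_*$. After discarding the times with $y>4X_0/(\delta\tau)$, one is left with a set ${\cal S}\subset J_0$ of measure at least $\delta\tau/4$ on which $X_0/\tau\lesssim y\lesssim X_0/\tau$.

Pick $s$ and $t$ uniformly from the first and last thirds of ${\cal S}$, and put $J=[s,t]$, $J^-=[s,t-1]$, $J'=[t-1,t]$. The points $f(s)$ and $f(t)$ have densities $\lesssim1/X_0$. By (9) the mean of $B(J)$ is thus $\lesssim X_0^{-\sigma}\int_{J_0}y^\sigma d\tau\le(2\tau)^{1-\sigma}$. Also, $J^-$ contains the middle third of ${\cal S}$, up to a set of unit measure. Hence at least half of the pairs $(s,t)$, which fill an area larger than one, satisfy
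\begin{align}
&B(J)\lesssim\tau^{1-\sigma},\qquad |\phi(t)-\phi(s)|\le C\ln(1/\delta),\nonumber\\
&m(J^-)\gtrsim\tau,\qquad y(s),y(t)\lesssim{f(t)-f(s)\over\tau}. \tag{27}
\end{align}
If the fraction of rigid cells exceeds $\delta$, then using cells of one parity gives $n=\lceil\delta\beta/(3\tau)\rceil$ disjoint intervals $J_i$ of this kind.

These intervals interact only weakly with their surroundings. Let ${\rm osc}_k$ be the oscillation of $\phi$ on $[k,k+1]$. One may assume $\sum_k{\rm osc}_k^2\le C\beta$, since for large $C$ the opposite event has Wiener probability below $e^{-(E_0+1)\beta}$. A piece of duration at most one has $B\le C(1+{\rm osc})$. To see this, count $\tau$ and $f$ from either end of the piece. H\"older's inequality gives $\int_r^{2r}(f'/f)^\sigma d\tau\le r^{1-\sigma}(\ln2+{\rm osc})^\sigma$, which is summable over dyadic $r$.

Let $W_{\rm out}$ be (2) with $u$ set to zero on all the $J_i$. As in (8), $W\ge W_{\rm out}+\sum_iW(J_i^-)-{\cal C}$. Here ${\cal C}$ now includes only pairs with one time inside some $J_i$ or $J_i'$ and the other time outside that same interval. Apply $2uu'\le\Lambda u^2+u'^2/\Lambda$, with $u$ taken at the inside point. The $u'^2$ terms are at most twice the sum of $B$ over the partition of $[0,\beta]$ by the integers and the cut points. Thus
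\be
{\cal C}\le\Lambda\sum_i[B(J_i)+B(J_i')]+{C\beta\over\Lambda}\lesssim\beta\tau^{-\sigma/4}. \tag{28}
\ee
The last step uses $\Lambda=\tau^{\sigma/4}$, Eq.(27), and the Schwarz bound $\sum_iB(J_i')\le C\sqrt{n\beta}$.

Next, replace each $J_i$ by a connector of unit duration with the same end levels, and call the new path $\omega'$. By (27) each connector has $W\lesssim1$, and its conformal length is smaller than that of $J_i$ if $\alpha$ is small. Shrinking the gaps only increases the attraction between the outer pieces, so $W(\omega')\le W_{\rm out}+n\delta^{-C}$. Averaging over the connectors thus bounds $e^{-gW_{\rm out}}$ by $e^{n\delta^{-C}}$ times the conditional mean of $e^{-gW(\omega')}$. That mean depends on the $J_i$ only through their net displacements.

Fix the cut times and these displacements. The unit pieces $J_i'$ supply bounded transition densities, which exceed those of the connectors by at most a factor $e^{\delta^{-C}}$ each. By (11) and (27), each $J_i^-$ has weight at most $C\tau e^{-E_0|J_i^-|-\delta^C\tau}$. The remaining integral over $\omega'$ is $Z_0(\beta-\sum_i|J_i^-|)$, which is bounded by (10).

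Finally, there are at most $2^{\beta/\tau}$ choices of cells. As the admissible cut times fill an area larger than one in each cell, the union over them is bounded by an integral over a volume $(2\tau)^{2n}$. Altogether, the weight of the paths in question is at most
\be
\exp\left[-E_0\beta-\beta\left(\delta^C-\delta^{-C}\tau^{-\sigma/4}\right)\right]. \tag{29}
\ee
For small $\alpha$ the term in round brackets is positive, whereas $Z_0(\beta)=e^{-E_0\beta+o(\beta)}$. This proves (5) with $a=\alpha\min(2\Delta,1-2\Delta)$, and completes the argument.

It is instructive to compare these results with the earlier approximations. The Gaussian variance $\int d\omega/(\omega^2+g|\omega|^\sigma)$ scales as $g^{-1/(3-2h)}$, the same power as $\varepsilon$. The quadratic approximation of Ref.\cite{dvk}, applied to sub-Ohmic friction, thus gives the scale of the true bound at large $g$. However, it predicts a finite variance at $\lambda\to0$ for every $g>0$, and so misses phase (i) entirely. As $h\to1/2$ the power becomes $g^{-1/2}$, in agreement with the polaron estimate of Ref.\cite{lkf} up to its logarithm.

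Also, the derivation of (7) used nothing but (6), which holds at $g=0$ with $\varepsilon=1/\lambda$ for $\lambda>1$. A deeply bound Morse state therefore gives the bi-local operator (1) a conformal power-law decay, instead of the exponential one proposed in Ref.\cite{dvk}.

Several questions are left open. The proof does not show that there is only one critical coupling, and it does not give the order of the transition or the expected weak-coupling exponent $3/2$. The ordered phase is selected in the usual way, by sending $\lambda\to0$ after $\beta\to\infty$. The endpoints $h=1/2$ ($SYK_4+SYK_2$) and $h=1$ (Ohmic friction) are not covered, since (2) diverges there. Lastly, the results concern the soft-mode action. In a microscopic model the perturbation also shifts the saddle point at still lower energies \cite{lkf}.

To sum up, sub-Ohmic friction of the Schwarzian mode produces at least two distinct zero-temperature phases. When it is weak, discrete levels appear only beyond a finite Morse threshold and the conformal decay is destroyed by fluctuations. When it is strong, the threshold vanishes, the dilation symmetry is spontaneously broken, and the conformal Green function survives to arbitrarily long times.

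\end{document}
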